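\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{indep}{Independence theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbf H}
\newcommand{\Hct}{H_{\mathrm{ct}}}
\newcommand{\CC}{\mathcal C}
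\newcommand{\bs}{\backslash}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title{On volumes and trace fields of hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in odd dimension $n\ge5$ the fundamental class of a pseudo-arithmetic hyperbolic lattice of simplest type determines its trace field and decides whether the lattice is quasi-arithmetic. For nonuniform lattices, a recently announced independence theorem for Dirichlet $L$-values allows us to replace the fundamental class by the covolume. With the same input we show that the gaps between consecutive volumes of hyperbolic $n$-manifolds tend to zero, and that the number of distinct volumes below $v$ grows faster than any power of $v$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{}
\label{sec:defs}
Throughout the paper $n=2m-1\ge5$ is odd. Let $q=-x_0^2+x_1^2+\dots+x_n^2$, and let $G=\SO(q)(\R)^\circ$ be the group of orientation-preserving isometries of $\Hy^n$. We write $\vol(\Gamma)$ for the covolume of a lattice $\Gamma\subset G$. Its \emph{trace field}
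\[
K=\Q(\tr\Ad\gamma:\gamma\in\Gamma)\subset\R
\]
is a number field, and it is a commensurability invariant \cite{Vinb71}.

The lattice $\Gamma$ is \emph{of simplest type} if there are a quadratic form $f$ over $K$ and a matrix $g\in\GL_{n+1}(\R)$, with $q\circ g=f$, such that a subgroup of finite index in $\Gamma$ lies in $g\SO(f)(K)g^{-1}$. We then set
\[
E=K\bigl(\sqrt{-\det f}\bigr)=K(\det g)\subset\R.
\]
Proposition \ref{prop:conj} will show that $E$ depends only on $\Gamma$. A form of signature $(n,1)$ over a totally real field $k\subset\R$ is \emph{admissible} if all its other conjugates are definite. We consider three nested classes of lattices of simplest type, in each of which $K$ is required to be totally real.
\begin{enumerate}
\item $\Gamma$ is \emph{quasi-arithmetic} if $f$ is admissible over $K$.
\item $\Gamma$ is \emph{pseudo-arithmetic over $K/k$} if $K$ is a multiquadratic extension of $k$ and $f$ can be chosen to be an admissible form over $k$.
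\item $\Gamma$ is \emph{Lorentzian} if every conjugate of $f$ is definite or has, up to sign, signature $(n,1)$.
\end{enumerate}
The first notion is due to Vinberg and the second to Emery and Mila \cite{EM}; we use both only for lattices of simplest type. Gluing arithmetic pieces along totally geodesic hypersurfaces, as in \cite{GPS}, always gives pseudo-arithmetic lattices \cite{EM}.

\begin{rmk}
If a pseudo-arithmetic lattice is nonuniform, then $f$ is isotropic over $K$. No conjugate of $f$ is then definite, so $k=\Q$.
\end{rmk}

\subsection{}
Let $\Omega=\partial\Hy^n$. Every lattice has a fundamental class $[\Gamma]$ in the relative homology group $H_n(G,\Omega)$, where $G$ is regarded as a discrete group. All homology in this paper has rational coefficients. Emery \cite[Theorem 1.8]{Em} proved that the class of a quasi-arithmetic lattice is a rational multiple of the class of an arithmetic one, and deduced the same statement for covolumes. Our first result contains a converse.

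\begin{theorem}
\label{thm:class}
Two Lorentzian lattices with proportional fundamental classes have the same fields $K$ and $E$. A Lorentzian lattice is quasi-arithmetic if and only if its fundamental class is a rational multiple of the class of an arithmetic lattice of simplest type.
\end{theorem}

The theorem covers uniform and nonuniform lattices. It does not assume that they decompose into arithmetic pieces.

\subsection{}
For a squarefree integer $a\ge1$, let $\chi_a$ be the primitive Dirichlet character attached to the field $\Q(\sqrt{(-1)^{m-1}a})$. It is the trivial character when this field is $\Q$. Put
\[
\lambda_a=\sqrt a\cdot L(m,\chi_a)>0.
\]
By \cite[Proposition 2.1]{Em}, the covolume of the arithmetic lattice defined by a rational form $f$ with $-\det f\in a\,(\Q^\times)^2$ is a rational multiple of $\lambda_a$. Every nonuniform arithmetic lattice is commensurable with one of these. To pass from homology classes to real numbers we need the following input.

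\begin{indep}
The numbers $L(m,\chi)$, where $\chi$ runs over the primitive Dirichlet characters with $\chi(-1)=(-1)^{m-1}$, are linearly independent over $\overline\Q$.
\end{indep}

This result is recent, and we know it only from preprints. It is contained in the algebraic independence statement recorded in \cite[Input 4.4]{Xi}; see also \cite[Lemma 2.2]{Chen}, where a special case is deduced from work of Goel. We have not checked its proof. We use it only in Theorems \ref{thm:vol} and \ref{thm:spec}, and only through the consequence that \emph{the numbers $\lambda_a$ are linearly independent over $\Q$}.

\begin{theorem}
\label{thm:vol}
Assume the independence theorem. Let $\Gamma$ be pseudo-arithmetic over $K/\Q$. Its covolume has a unique expression
\[
\vol(\Gamma)=\sum_{a\in S}c_a\lambda_a
\]
with $S$ finite and $c_a\in\Q^\times$, and the following hold.
\begin{enumerate}
\item $K=\Q(\sqrt{ab}:a,b\in S)$ and $E=\Q(\sqrt a:a\in S)$.
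\item $\Gamma$ is quasi-arithmetic if and only if $\vol(\Gamma)$ is a rational multiple of the covolume of a nonuniform arithmetic lattice.
\item Two such lattices with the same covolume have the same fundamental class.
\item If $K$ is quadratic, then $S$ has two elements and both coefficients are positive.
\end{enumerate}
Conversely, every nonempty finite sum $\sum c_a\lambda_a$ with positive rational coefficients has an integral multiple that is the volume of a hyperbolic $n$-manifold.
\end{theorem}

Thus the trace field of a nonuniform pseudo-arithmetic lattice can be read off from its covolume, even if the covolume is known only up to a rational factor.

\subsection{}
By Wang's finiteness theorem \cite{Wang}, the finite volumes of complete connected hyperbolic $n$-manifolds form a sequence $w_1<w_2<\cdots$ that tends to infinity. In even dimensions the Gauss--Bonnet formula confines the corresponding sequence to an arithmetic progression. In odd dimensions it behaves very differently.

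\begin{theorem}
\label{thm:spec}
Assume the independence theorem. For every odd $n\ge5$:
\begin{enumerate}
\item $w_{i+1}-w_i\to0$ as $i\to\infty$;
\item there is $c>0$ such that $\#\{i:w_i\le v\}\ge\exp\bigl(c\,v^{2/(n+2)}\bigr)$ for all large $v$.
\end{enumerate}
\end{theorem}

\subsection{}
We describe the closest earlier work. Emery and Mila \cite{EM} proved that a pseudo-arithmetic covolume is a rational combination of arithmetic covolumes. This is the existence of the expression in Theorem \ref{thm:vol}, and Section \ref{sec:homol} adapts their argument. The new point is that enough coefficients must be nonzero to recover the trace field. Mila \cite{Mila} computed the trace field of a gluing from its pieces.

In dimension $3$, Neumann and Yang \cite{NY} studied the volumes of the Galois conjugates of a lattice through its Bloch invariant. We borrow from that setting the idea of comparing these volumes with the covolume. Higher-dimensional analogues of the Bloch invariant appear in \cite{NY,Gon}.

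Chen \cite{Chen} combined the independence of two $L$-values with Emery's formula to obtain two arithmetic lattices with incommensurable covolumes in each odd dimension. Theorem \ref{thm:spec} joins this observation to the constructions of Millson \cite{Mil} and of Gromov and Piatetski-Shapiro \cite{GPS}.

\subsection{}
The proof of Theorem \ref{thm:class} runs as follows. Since $n$ is odd, the volume class of $G$ extends to a class $\beta$ of the complex group $\SO(q)(\C)$. Twisting $\beta$ by a field automorphism $\sigma\in\Aut(\C)$ gives a linear form $v_\sigma$ on $H_n(G)$. On the class of a Lorentzian lattice, $v_\sigma$ computes the volume of a Galois conjugate representation. By volume rigidity this number has absolute value $\vol(\Gamma)$ exactly when $\sigma$ fixes $K$.

Sections \ref{sec:fund} and \ref{sec:conj} carry this out, taking account of the cusps. Sections \ref{sec:homol} and \ref{sec:glue} prepare the other two theorems, which are proved in Section \ref{sec:concl}.

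\begin{rmk}
Our results stop short of the general case in two ways.

First, Theorem \ref{thm:class} does not cover arbitrary lattices. Our argument would then need volume rigidity for representations into $\SO(q)(\C)$, which we do not have. Note that in dimension $4$ there are lattices whose trace field is not totally real \cite{Kol}.

Second, the manifolds used for Theorem \ref{thm:spec} have cusps. Running the same construction with closed manifolds would require an independence theorem for Hecke $L$-values.
\end{rmk}

\section{Fundamental class and volume}
\label{sec:fund}

The aim of this section is to lift the fundamental class to absolute homology in a way that is compatible with volumes of representations.

\subsection{}
For a group $\Lambda$ acting on a set $X$, the relative homology $H_\bullet(\Lambda,X)$ is functorial in the pair and fits into an exact sequence
\begin{equation}
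\label{eq:les}
\bigoplus_{x\in\Lambda\bs X}H_n(\Lambda_x)\to H_n(\Lambda)\to H_n(\Lambda,X)\to\bigoplus_{x\in\Lambda\bs X}H_{n-1}(\Lambda_x).
\end{equation}
Let $\Gamma\subset G$ be a torsion-free lattice, and let $\CC\subset\Omega$ be its set of cusps, which may be empty. Then $H_n(\Gamma,\CC)$ is the top homology of a compact core of $\Gamma\bs\Hy^n$ relative to its boundary. The orientation of $\Hy^n$ gives a generator $z_\Gamma$ of this group. The class $[\Gamma]$ is the image of $z_\Gamma$ in $H_n(G,\Omega)$; see \cite[Section 3]{Em}.

\subsection{}
\label{sec:cap}
For $x\in\CC$, identify $\Omega\setminus\{x\}$ with Euclidean space. Let $A_x\subset G_x$ consist of the maps $y\mapsto4^jy+b$, with $j\in\Z$ and $b\in\R^{n-1}$. This subgroup is normal in $G_x$. By Bieberbach's theorem it has finite index in $B_x=A_x\Gamma_x$. The next lemma is a variant of \cite[Lemma 5.2]{Em}.

\begin{lemma}
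\label{lem:acyclic}
Let $U$ be a $\Q$-vector space, and let $\Z$ act on $U$ by the powers of $4$. If $B$ contains $U\rtimes\Z$ as a normal subgroup of finite index, then $B$ is amenable and $H_j(B)=0$ for $j\ge2$.
\end{lemma}

\begin{proof}
The group $B$ is virtually solvable, hence amenable. The generator of $\Z$ acts on $H_j(U)=\bigwedge^j_\Q U$ by $4^j$. By the Wang sequence, $U\rtimes\Z$ therefore has the rational homology of $\Z$. The homology of $B$ is a quotient of that of $U\rtimes\Z$.
\end{proof}

Let $X=\bigsqcup_{x\in\Gamma\bs\CC}G/B_x$. The inclusion $\CC\to\Omega$ factors equivariantly through $X$. By Lemma \ref{lem:acyclic} and \eqref{eq:les}, the map $H_n(G)\to H_n(G,X)$ is an isomorphism.

\begin{definition}
We denote by $\cl\Gamma\in H_n(G)$ the class that corresponds to the image of $z_\Gamma$ in $H_n(G,X)$.
\end{definition}

By construction $\cl\Gamma$ maps to $[\Gamma]$, and it does not change when $\Gamma$ is conjugated in $G$. If $\Gamma'\subset\Gamma$ has finite index, functoriality gives $\cl{\Gamma'}=[\Gamma:\Gamma']\cl\Gamma$. We use this formula to define $\cl\Gamma$ and $[\Gamma]$ for lattices with torsion.

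\subsection{}
\label{sec:Lambda}
Let $f$ be a quadratic form over a number field $F\subset\R$, and let $g\in\GL_{n+1}(\R)$ satisfy $q\circ g=f$. Write $\Theta\subset\SO(f)(F)$ for the image of $\Spin(f)(F)$, which is the kernel of the spinor norm. We set
\[
\Lambda=\Lambda(f,g,F)=g\Theta g^{-1}.
\]
Since $\Spin(f)(\R)$ is connected, $\Lambda$ lies in $G$. The spinor norm has finite image on any finitely generated group. So a lattice that is virtually contained in $g\SO(f)(F)g^{-1}$ has a torsion-free subgroup of finite index in $\Lambda$.

Let $\Gamma\subset\Lambda$ be a torsion-free lattice. Each cusp $x$ corresponds to an $F$-rational isotropic line of $f$, namely the image of $(u-1)^2$ for a nontrivial unipotent $u\in g^{-1}\Gamma_xg$. In a Witt basis over $F$ adapted to this line, the matrix $\diag(4,1,\dots,1,1/4)$ is a square in $\SO(f)(F)$. So is every $F$-rational unipotent element. All these elements therefore lie in $\Theta$.

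It follows that $A_x\cap\Lambda\cong F^{n-1}\rtimes\Z$, and that Lemma \ref{lem:acyclic} applies to $B_x\cap\Lambda$. Repeating Section \ref{sec:cap} inside $\Lambda$, we obtain a class
\[
\cl\Gamma_\Lambda\in H_n(\Lambda)
\]
whose image in $H_n(G)$ is $\cl\Gamma$.

\subsection{}
Fix $o\in\Hy^n$. Let $\omega$ be the bounded $n$-cocycle on $G$ that assigns to $(g_0,\dots,g_n)$ the signed volume of the geodesic simplex with vertices $g_io$. Let $\rho:\Gamma\to G$ be a homomorphism. Cusp groups are amenable, so the bounded class of $\rho^*\omega$ lifts uniquely to bounded cohomology relative to the cusps. Its value on $z_\Gamma$ is the \emph{volume} $\Vol(\rho)$. For the inclusion one obtains $\vol(\Gamma)$. We use volume rigidity in the following form.

\begin{theorem}[{Bucher--Burger--Iozzi \cite[Theorem 1.1]{BBI}}]
\label{thm:BBI}
For every homomorphism $\rho:\Gamma\to G$ one has $|\Vol(\rho)|\le\vol(\Gamma)$. Equality holds if and only if $\rho$ is conjugate to the inclusion by an isometry of $\Hy^n$.
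\end{theorem}

\begin{lemma}
\label{lem:Vol}
Let $\Gamma\subset\Lambda$ be as in Section \ref{sec:Lambda}. For every homomorphism $\rho:\Lambda\to G$ we have $\omega(\rho_*\cl\Gamma_\Lambda)=\Vol(\rho|_\Gamma)$.
\end{lemma}

\begin{proof}
Let $x$ run over representatives of $\Gamma\bs\CC$. Represent $z_\Gamma$ by a chain $c$ in the bar complex of $\Gamma$ with $\partial c=\sum b_x$, where $b_x$ is a cycle of $\Gamma_x$. Choose chains $c_x$ of $B_x\cap\Lambda$ with $\partial c_x=b_x$. Then $c-\sum c_x$ represents $\cl\Gamma_\Lambda$.

On the amenable group $B_x\cap\Lambda$ we can write $\rho^*\omega=\delta\eta_x$ with $\eta_x$ bounded. Hence
\[
\omega(\rho_*\cl\Gamma_\Lambda)=\rho^*\omega(c)-\sum_x\eta_x(b_x).
\]
The right side is the value on $z_\Gamma$ of the relative bounded cocycle $(\rho^*\omega,(\eta_x|_{\Gamma_x})_x)$, which is $\Vol(\rho|_\Gamma)$.
\end{proof}

\section{Conjugate volumes}
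\label{sec:conj}

\subsection{}
Put $G_\C=\SO(q)(\C)$, and let $e_0,\dots,e_n$ be the standard basis. Let $L_\C\subset G_\C$ be the product of the special orthogonal groups of $\C e_0+\C e_1$ and of its orthogonal complement. We write $\Hct^\bullet$ for continuous real cohomology. The class in the next lemma is the Borel class attached to the Pfaffian. We include a proof of the properties that we need.

\begin{lemma}
\label{lem:beta}
There is a class $\beta\in\Hct^n(G_\C)$ such that:
\begin{enumerate}
\item the restriction of $\beta$ to $G$ is the class of $\omega$;
\item conjugation by $u\in\Ort(q)(\C)$ multiplies $\beta$ by $\det u$;
\item the restriction of $\beta$ to $L_\C$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $q$ is positive definite on $W=\R\,ie_0+\R e_1+\dots+\R e_n$. Thus $C=\SO(W)$ is a maximal compact subgroup of $G_\C$, and the associated Cartan involution preserves $G$ and $L_\C$. The van Est isomorphism identifies the continuous cohomology of each of these three groups with the cohomology of its compact dual, compatibly with the inclusions; see \cite{BW}.

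Let $\Sigma\subset W$ be the unit sphere and let $e=ie_0$. For $x\in\Sigma$, let $r_x$ be the reflection in $x^\perp$. The compact duals of $G_\C$, $L_\C$ and $G$ are $C$, its subgroup $\SO(2)\times\SO(n-1)$, and $\Sigma$. The sphere maps to $C$ by the Cartan map $x\mapsto r_xr_e$.

Define $\pi:C\to\Sigma$ by $\pi(h)=he$, and let $\beta$ be the pullback of a generator of $H^n(\Sigma,\R)$. The composite $\Sigma\to C\to\Sigma$ is $x\mapsto2(x,e)x-e$. It has degree $1+(-1)^{n+1}=2$. So $\beta$ restricts nontrivially to $G$, and (1) holds after rescaling.

Next, $\pi(r_ehr_e)=-r_e\pi(h)$, and $-r_e$ has determinant $-1$ because $n+1$ is even. Inner automorphisms act trivially on cohomology, so this proves (2).

Finally, $\pi$ maps $\SO(2)\times\SO(n-1)$ to a circle, which proves (3).
\end{proof}

\subsection{}
A field automorphism $\sigma\in\Aut(\C)$ acts on the abstract group $G_\C$ through the matrix entries. For $z\in H_n(G)$ we set
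\[
v_\sigma(z)=\beta(\sigma_*z)\in\R,
\]
and we abbreviate $v_\sigma(\cl\Gamma)$ to $v_\sigma(\Gamma)$.

\begin{lemma}
\label{lem:factor}
If $z\in H_n(G)$ has zero image in $H_n(G,\Omega)$, then $v_\sigma(z)=0$ for every $\sigma$.
\end{lemma}

\begin{proof}
Let $P\subset G$ be the stabilizer of the line through $e_0+e_1$. By \eqref{eq:les}, $z$ comes from $H_n(P)$. Write $P=U\rtimes L$, with $U\cong\R^{n-1}$ and $L=\R_{>0}\times\SO(n-1)\subset L_\C$.

A central element of $L$ acts on $H_j(U)$ by $4^j$, and it acts trivially on $H_\bullet(L,H_j(U))$. The latter groups therefore vanish for $j>0$. Thus $H_n(L)\to H_n(P)$ is an isomorphism. Since $\sigma$ preserves $L_\C$, we conclude by Lemma \ref{lem:beta}(3).
\end{proof}

\begin{prop}
\label{prop:conj}
Let $\Gamma$ be a Lorentzian lattice, with $K$ and $f$ as in Section \ref{sec:defs}, and put $d=-\det f$. Let $\sigma\in\Aut(\C)$.
\begin{enumerate}
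\item If $\sigma$ fixes $K$ pointwise, then $v_\sigma(\Gamma)=\dfrac{\sigma(\sqrt d)}{\sqrt d}\vol(\Gamma)$.
\item Otherwise $|v_\sigma(\Gamma)|<\vol(\Gamma)$.
\end{enumerate}
In particular,
\begin{equation}
\label{eq:fields}
\begin{split}
\Aut(\C/K)&=\{\sigma:|v_\sigma(\Gamma)|=\vol(\Gamma)\},\\
\Aut(\C/E)&=\{\sigma:v_\sigma(\Gamma)=\vol(\Gamma)\}.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\Gamma$ is torsion-free and lies in $\Lambda=\Lambda(f,g,K)=g\Theta g^{-1}$. For $\theta\in\Theta$ we have
\[
\sigma(g\theta g^{-1})=\sigma(g)\,\sigma(\theta)\,\sigma(g)^{-1}.
\]
Here $q\circ\sigma(g)=f^\sigma$, and $\sigma(\theta)$ lies in the identity component of $\SO(f^\sigma)(\R)$.

Suppose first that $f^\sigma$ is definite. Then $\sigma(\Lambda)$ lies in a compact subgroup of $G_\C$, on which $\beta$ vanishes. Since $\cl\Gamma$ comes from $H_n(\Lambda)$, we get $v_\sigma(\Gamma)=0$.

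If $f^\sigma$ is not definite, there is a matrix $h$, real or purely imaginary, with $q\circ h=f^\sigma$. The formula $\rho(g\theta g^{-1})=h\sigma(\theta)h^{-1}$ defines a homomorphism $\rho:\Lambda\to G$. The matrix $u=\sigma(g)h^{-1}$ belongs to $\Ort(q)(\C)$, and $\sigma|_\Lambda=u\rho u^{-1}$. Lemmas \ref{lem:Vol} and \ref{lem:beta} now give
\[
v_\sigma(\Gamma)=\det(u)\cdot\Vol(\rho|_\Gamma).
\]

If $\sigma$ fixes $K$, take $h=g$. Then $\rho$ is the inclusion and $\det u=\sigma(\det g)/\det g$. This proves (1).

If $\sigma$ does not fix $K$, then some $\gamma\in\Gamma$ satisfies
\[
\tr\Ad\rho(\gamma)=\sigma(\tr\Ad\gamma)\ne\tr\Ad\gamma.
\]
So $\rho|_\Gamma$ is not conjugate to the inclusion, and (2) follows from Theorem \ref{thm:BBI}.
\end{proof}

\section{Homology of algebraic groups}
\label{sec:homol}

\subsection{}
We use the following theorem of Borel and Yang \cite[Theorem 2.1]{BY}; for anisotropic groups see \cite[Proposition XIII.3.9]{BW}. If $\mathbf H$ is a simply connected absolutely simple group over a number field $F$, then restriction is an isomorphism
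\begin{equation}
\label{eq:BY}
\Hct^\bullet(\mathbf H(F\otimes_\Q\R))\cong H^\bullet(\mathbf H(F),\R).
\end{equation}

\subsection{}
\label{sec:Gamma-t}
Let $f=b_0x_0^2+\dots+b_nx_n^2$ be admissible over $k$, and let $q\circ g=f$. Let $F\subset\R$ be a totally real multiquadratic extension of $k$. Choose a set $T$ of representatives for $(k^\times\cap(F^\times)^2)/(k^\times)^2$. It has $[F:k]$ elements, all totally positive.

For $t\in T$, let $f_t$ be obtained from $f$ by replacing $b_n$ with $tb_n$. This form is again admissible over $k$. We have $q\circ g_t=f_t$ for $g_t=g\cdot\diag(1,\dots,1,\sqrt t)$. The group
\[
\Gamma_t=G\cap g_t\SO(f_t)(\mathcal O_k)g_t^{-1}
\]
is an arithmetic lattice with trace field $k$, and it lies in $g\SO(f)(F)g^{-1}$.

\begin{prop}[cf.\ \cite{EM}]
\label{prop:basis}
Let $\Gamma\subset G$ be a lattice that is virtually contained in $g\SO(f)(F)g^{-1}$. Then $\cl\Gamma$ is a rational linear combination of the classes $\cl{\Gamma_t}$, $t\in T$.
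\end{prop}

\begin{proof}
Let $\Lambda=\Lambda(f,g,F)$, and let $V$ be the image of $H_n(\Lambda)$ in $H_n(G)$. By Section \ref{sec:Lambda}, $V$ contains $\cl\Gamma$ and all the $\cl{\Gamma_t}$.

The group $\Lambda$ is a quotient of $\Spin(f)(F)$ by a finite subgroup, so the two have the same rational homology. Exactly $[F:k]$ factors of $\Spin(f)(F\otimes_\Q\R)$ are noncompact. Its compact dual is therefore a product of $[F:k]$ spheres of dimension $n$, and \eqref{eq:BY} gives $\dim V\le[F:k]$.

Put $d=-\det f$. For $\sigma\in\Aut(\C/k)$, Proposition \ref{prop:conj}(1) gives
\begin{equation}
\label{eq:char}
v_\sigma(\Gamma_t)=\frac{\sigma(\sqrt{td})}{\sqrt{td}}\vol(\Gamma_t).
\end{equation}
As functions of $\sigma$, these are nonzero multiples of distinct characters. So the classes $\cl{\Gamma_t}$ are linearly independent, and they form a basis of $V$.
\end{proof}

\section{Volume computations for hybrid manifolds}
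\label{sec:glue}

\subsection{}
For $a\ge1$ squarefree, let
\[
q_a=-x_0^2+x_1^2+\dots+x_{n-1}^2+ax_n^2,
\]
with bilinear form $(\cdot,\cdot)$. In this section we model $\Hy^n$ on one sheet of $\{q_a=-1\}$. Let $\Delta_a$ consist of the elements of $\SO(q_a)(\Z)$ that preserve this sheet and are congruent to the identity modulo $3$. This group is torsion-free, so $M_a=\Delta_a\bs\Hy^n$ is a manifold. Its volume lies in $\Q_{>0}\cdot\lambda_a$.

\begin{lemma}
\label{lem:wall}
The hyperplane $H=\{x_n=0\}$ projects to an embedded, two-sided, nonseparating hypersurface $N\subset M_a$ of finite volume. The isometry type of $N$ does not depend on $a$.
\end{lemma}

\begin{proof}
We first show that $N$ is embedded, by a standard argument (cf.\ \cite{Mil,GPS}). The reflection $s$ in $H$ normalizes $\Delta_a$. If $\gamma\in\Delta_a$ and $\gamma H$ meets $H$, then $\gamma s\gamma^{-1}s\in\Delta_a$ has a fixed point and is therefore trivial. Hence $\gamma H=H$.

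In that case $\gamma e_n=\pm e_n$, and the congruence condition forces the plus sign. So $N$ is two-sided. Its fundamental group is the level $3$ group of the form $-x_0^2+x_1^2+\dots+x_{n-1}^2$, which is a lattice that does not depend on $a$.

It remains to find a loop that crosses $N$ an odd number of times. Use the upper half-space model with $u=e_0+e_1$ at infinity. The lifts of $N$ are the hyperplanes $v^\perp$ with $v\in\Delta_ae_n$. Each such $v$ satisfies
\[
q_a(v)=a,\qquad v\equiv e_n\pmod 3,\qquad(v,\Z^{n+1})\subset a\Z.
\]
If $(v,u)\ne0$, then $|(v,u)|\ge1$, so $v^\perp$ is a hemisphere whose radius is bounded independently of $v$.

If $(v,u)=0$, then $v_0=v_1$ and $v_2^2+\dots+v_{n-1}^2+av_n^2=a$. Since $v_n\equiv1\pmod3$, it follows that $v=e_n+ju$ with $j\in a\Z$. These lifts are parallel vertical hyperplanes, whose position is an affine function of $j$. The family of all lifts is invariant under the reflection in each of its members. So the integers $j$ that occur form a subgroup $j_0\Z$, with $a\mid j_0$.

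Now put $w=3(e_n+ae_2)$, so that $(w,w)=9a(a+1)$ is even. The transformation
\[
\tau(x)=x+(x,u)w-(x,w)u-\tfrac12(w,w)(x,u)u
\]
is a horizontal translation that belongs to $\Delta_a$. It sends $e_n$ to $e_n-3au$. Hence $j_0\mid3a$, and $3a/j_0$ equals $1$ or $3$. For a generic point $p$ at large height, the horizontal segment from $p$ to $\tau p$ crosses exactly $3a/j_0$ lifts of $N$. It projects to the required loop.
\end{proof}

\begin{prop}
\label{prop:sums}
For any squarefree integers $a_1,\dots,a_r\ge1$, not necessarily distinct, there is a complete connected hyperbolic $n$-manifold of volume $\sum_i\vol(M_{a_i})$.
\end{prop}

\begin{proof}
Cut each $M_{a_i}$ along $N$. By Lemma \ref{lem:wall} the result is connected, and its boundary consists of two totally geodesic copies of $N$. Glue these pieces in a cycle, as in \cite{GPS}.

We check completeness. In a cusp of a piece that meets the boundary, a cross-section is a flat interval bundle. It has either one boundary component or two isometric ones. Choose all these cross-sections so that their boundary components have the same small $(n-2)$-volume. They then match under the gluing and close up to cusp cross-sections of the glued manifold, which is therefore complete.
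\end{proof}

\subsection{}
To count volumes we need an upper bound for the size of the pieces.

\begin{lemma}
\label{lem:size}
There is a constant $C=C(n)$ such that $\vol(M_a)\le Ca^{n/2}$ for all squarefree $a$.
\end{lemma}

\begin{proof}
The index of $\Delta_a$ in $\Ort(q_a)(\Z)$ is at most $2\,|\GL_{n+1}(\Z/3\Z)|$. Siegel's volume formula (see \cite{GHS}) therefore gives
\[
\vol(M_a)\le C'a^{(n+2)/2}\prod_p\alpha_p(q_a)^{-1},
\]
where $C'$ depends only on $n$ and the $\alpha_p$ are the local densities. For odd $p$, \cite[Theorem 5.6.3]{Kit} gives
\[
\alpha_p(q_a)=\prod_{i=1}^{m-1}(1-p^{-2i})\cdot
\begin{cases}
1\pm p^{-m}&\text{if }p\nmid a,\\
2p&\text{if }p\mid a.
\end{cases}
\]
The forms $q_a$ fall into finitely many classes over $\Z_2$, so $\alpha_2(q_a)$ takes finitely many positive values. Hence $\prod_p\alpha_p(q_a)\ge c'a$ for some $c'=c'(n)>0$, and the bound follows.
\end{proof}

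\section{Conclusion of the proofs}
\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Suppose that $[\Gamma]=c\,[\Gamma']$ with $c\in\Q$. By Lemma \ref{lem:factor}, $v_\sigma(\Gamma)=c\,v_\sigma(\Gamma')$ for all $\sigma$. Taking $\sigma$ to be the identity gives $c=\vol(\Gamma)/\vol(\Gamma')$. So the sets in \eqref{eq:fields} are the same for $\Gamma$ and for $\Gamma'$. Their fixed fields are $K$ and $E$, which proves the first assertion.

Since $n+1$ is even, a conjugate of the form $f$ of a Lorentzian lattice is indefinite exactly when the corresponding conjugate of $-\det f$ is positive. Hence $\Gamma$ is quasi-arithmetic if and only if the identity is the only embedding of $K$ that extends to a real embedding of $E$. This condition involves only $K$ and $E$, and it holds for arithmetic lattices. So $\Gamma$ is quasi-arithmetic whenever its class is proportional to that of an arithmetic lattice of simplest type.

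The reverse implication is Emery's theorem. It is also the case $F=k$ of Proposition \ref{prop:basis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
We may take $f=\sum b_ix_i^2$, with $b_i\in\Q$ and $b_0<0$. Let $h=\diag(\sqrt{|b_0|},\dots,\sqrt{|b_n|})$, and let $F$ be the real multiquadratic field generated by $K$ and the entries of $h$. Then
\[
gh^{-1}\in\Ort(q)(\R)=G\cdot\Ort(q)(\Q).
\]
After conjugating $\Gamma$ in $G$, we may therefore assume that it is virtually contained in $\SO(q)(F)$.

Apply Proposition \ref{prop:basis} to the form $q$ over $\Q$, with $g=1$ and with $T$ the set of squarefree $a\ge1$ such that $\sqrt a\in F$. The resulting lattices $\Gamma_a$ are attached to the forms $q_a$, and they do not depend on $F$ or on $\Gamma$. Since $\vol(\Gamma_a)\in\Q_{>0}\cdot\lambda_a$, the classes
\[
z_a=\frac{\lambda_a}{\vol(\Gamma_a)}\,\cl{\Gamma_a}
\]
belong to $H_n(G)$. We obtain
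\begin{equation}
\label{eq:expansion}
\cl\Gamma=\sum_{a\in S}c_az_a
\end{equation}
with $S$ finite and $c_a\in\Q^\times$. By \eqref{eq:char}, for every $\sigma\in\Aut(\C)$,
\begin{equation}
\label{eq:signs}
v_\sigma(\Gamma)=\sum_{a\in S}\frac{\sigma(\sqrt a)}{\sqrt a}\,c_a\lambda_a.
\end{equation}

Taking $\sigma$ to be the identity gives the expression for $\vol(\Gamma)$. It is unique because the $\lambda_a$ are linearly independent over $\Q$. The covolume thus determines the right side of \eqref{eq:expansion}, which proves (3).

By the same independence, the sum \eqref{eq:signs} equals $\vol(\Gamma)$ if and only if all the signs $\sigma(\sqrt a)/\sqrt a$ with $a\in S$ are $+1$. It equals $-\vol(\Gamma)$ if and only if they are all $-1$. Comparing with \eqref{eq:fields} gives (1).

Since $f$ has rational coefficients, $\Gamma$ is quasi-arithmetic exactly when $K=\Q$. By (1) this means that $S$ has one element, which proves (2).

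If $K$ is quadratic, then (1) forces $S=\{a,b\}$ with $a\ne b$. Choose $\sigma$ that acts nontrivially on $K$. Proposition \ref{prop:conj}(2) gives
\[
|c_a\lambda_a-c_b\lambda_b|<c_a\lambda_a+c_b\lambda_b.
\]
So $c_a$ and $c_b$ are positive, which proves (4).

The last assertion follows from Proposition \ref{prop:sums}, since $\vol(M_a)\in\Q_{>0}\cdot\lambda_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
The numbers $\mu_a=\vol(M_a)$ are linearly independent over $\Q$. By Proposition \ref{prop:sums}, every nonzero combination of them with nonnegative integer coefficients is one of the $w_i$.

Let $\varepsilon>0$. Since $\mu_2/\mu_1$ is irrational, there is $J$ such that the numbers $j\mu_2$ with $0\le j\le J$ meet every interval of length $\varepsilon$ in $\R/\mu_1\Z$. Every interval of length $\varepsilon$ to the right of $J\mu_2$ then contains a number $l\mu_1+j\mu_2$ with $l\ge1$ and $j\ge0$. This proves (1).

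For large $Y$ there are at least $Y/2$ squarefree integers $a\le Y$. The nonempty subsets of these integers give at least $2^{Y/2}-1$ distinct sums $\sum\mu_a$. By Lemma \ref{lem:size}, each sum is at most $CY^{(n+2)/2}$. Taking $Y=(v/C)^{2/(n+2)}$ proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BY}
A.~Borel and J.~Yang, \emph{The rank conjecture for number fields}, Math. Res. Lett. \textbf{1} (1994), 689--699.

\bibitem{BBI}
M.~Bucher, M.~Burger and A.~Iozzi, \emph{A dual interpretation of the Gromov--Thurston proof of Mostow rigidity and volume rigidity for representations of hyperbolic lattices}, Trends in harmonic analysis, Springer INdAM Ser. 3, 2013, 47--76.

\bibitem{Chen}
J.~G. Chen, \emph{The $\mathbb F_p$-Singer conjecture for hyperbolic manifolds}, arXiv:2612.35185.

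\bibitem{Em}
V.~Emery, \emph{On volumes of quasi-arithmetic hyperbolic lattices}, Selecta Math. (N.S.) \textbf{23} (2017), 2849--2862.

\bibitem{EM}
V.~Emery and O.~Mila, \emph{Hyperbolic manifolds and pseudo-arithmeticity}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 277--295.

\bibitem{Gon}
A.~Goncharov, \emph{Volumes of hyperbolic manifolds and mixed Tate motives}, J. Amer. Math. Soc. \textbf{12} (1999), 569--618.

\bibitem{GHS}
V.~Gritsenko, K.~Hulek and G.~K. Sankaran, \emph{The Hirzebruch--Mumford volume for the orthogonal group and applications}, Doc. Math. \textbf{12} (2007), 215--241.

\bibitem{GPS}
M.~Gromov and I.~Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES \textbf{66} (1987), 93--103.

\bibitem{Kit}
Y.~Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge Univ. Press, 1993.

\bibitem{Kol}
A.~Kolpakov, \emph{Non-pseudo-arithmetic hyperbolic $4$-manifolds}, arXiv:2611.05795.

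\bibitem{Mila}
O.~Mila, \emph{The trace field of hyperbolic gluings}, Int. Math. Res. Not. IMRN (2021).

\bibitem{Mil}
J.~J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. \textbf{104} (1976), 235--247.

\bibitem{NY}
W.~D. Neumann and J.~Yang, \emph{Bloch invariants of hyperbolic $3$-manifolds}, Duke Math. J. \textbf{96} (1999), 29--59.

\bibitem{Vinb71}
E.~B. Vinberg, \emph{Rings of definition of dense subgroups of semisimple linear groups}, Math. USSR Izv. \textbf{5} (1971), 45--55.

\bibitem{Wang}
H.-C. Wang, \emph{Topics on totally discontinuous groups}, Symmetric spaces, Dekker, 1972, 459--487.

\bibitem{Xi}
Xiang, \emph{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.

\end{thebibliography}

\end{document}
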